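# Change points in dense high-dimensional regression: equivalence with the Gaussian mean model and optimal localisation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study changes in the coefficients of a Gaussian-design linear model whose baseline coefficient vector is dense. We prove that, for small changes, this problem is equivalent in Le Cam's sense to the Gaussian change-in-mean problem. The baseline only inflates the noise variance from $\sigma^2$ to an explicit $\tau^2$, which equals $\sigma^2n/(n-p)$ when the baseline is unrestricted. The bound is non-asymptotic and dimension-free, and it yields the sparse detection boundary with its exact constant. We also give a polynomial-time procedure that locates any number of sparse changes, of size $\kappa$, at the minimax rate $\tau^2/\kappa^2$, provided the coefficients stay within $O(\sigma)$ of the baseline. The segments may be far shorter than $p$. This answers a question of Gao and Wang.

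## 1. Introduction

We observe
$$y_t=x_t^\top\beta_t+\xi_t,\qquad t=1,\dots,n,$$
where the $x_t\sim N_p(0,\Sigma)$, with $\Sigma\succ0$, and the $\xi_t\sim N(0,\sigma^2)$ are all independent. Write $\beta_t=\bar\beta+b_t$ with $\sum_tb_t=0$. The path $B=(b_t)$ is the object of interest. The baseline $\bar\beta$ is a nuisance, and may be dense and large.

In the change-point problem $B$ is piecewise constant, with changes at $z_1<\dots<z_\nu$. Put $z_0=0$, $z_{\nu+1}=n$, $|v|_\Sigma^2=v^\top\Sigma v$, and
$$\delta_j=\beta_{z_j+1}-\beta_{z_j},\qquad \kappa_j=|\delta_j|_\Sigma,\qquad \Delta_j=\min(z_j-z_{j-1},\,z_{j+1}-z_j).$$

### Known results

**Sparse coefficients.** If every $\beta_t$ is sparse, the localisation rate $\kappa^{-2}$ and the limit law are known [16, 18].

**Unrestricted baseline.** Gao and Wang [11] treat $k$-sparse changes with $\Sigma=I$, $\sigma=1$, $\kappa\lesssim1$, and $p/n$ converging to a point of $(0,1)$. Their best localisation bound is $\sqrt{nk}\,(\log p)^2/\kappa$. It uses an independent second sample, and for multiple changes it needs spacings above $3p$. They note a surprising resemblance between their statistics and CUSUM statistics for a change in mean, and they ask whether their rate can be improved. For a known location, their paper [10] finds the sparse detection threshold up to a constant factor.

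**Bounded baseline.** Cho, Kley and Li [6] allow $p>n$, dependence and non-Gaussian data. In the Gaussian case their error is $\Psi^2\log(n\vee p)/|\Sigma\delta_j|_\infty^2$, where $\Psi$ is of the order of the noise level plus the norm of the coefficients. For one change, Cho and Li [7] obtain near-minimax detection rates in terms of $\Psi$, and refine the localisation. These guarantees are vacuous for an unrestricted baseline.

**Dense changes.** Exact asymptotics for particular algorithms, with $n\asymp p$, are derived in [2].

### What is new

- **Equivalence (Theorem 1).** The regression experiment is asymptotically equivalent to the Gaussian change-in-mean experiment with noise variance $\tau^2$. Procedures and lower bounds for bounded losses transfer in both directions, with exact constants. This is an equivalence of Brown–Low type [4], but the dimension is arbitrary and the nuisance need not be consistently estimable.
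- **Detection (Corollary 2).** We obtain the exact sparse detection boundary.
- **Localisation (Theorem 3, Proposition 4).** The minimax rate is $\tau^2/\kappa^2$, for unrestricted and for bounded baselines. In the unrestricted case we also find the limit law. No sample splitting is needed.

For example, take $n=2p$, an arbitrary baseline, a well-conditioned unknown $\Sigma$, and a path of amplitude $O(\sigma)$ with $k$-sparse jumps of size $\asymp\sigma$. Then segments of length $Ck\log p$ suffice, and each change is located to within $O_P(1)$.

**Notation.** $C,c$ are positive absolute constants. We write $|\cdot|$ for the Euclidean or Frobenius norm and for cardinality, and $\|\cdot\|_q$ for $L^q$ norms. For $I\subset\{1,\dots,n\}$, $\Pi_I$ is the coordinate projection, $v_I=\Pi_Iv$ and $X_I=\Pi_IX$. Here $X$ is the design matrix and $Y$ the response vector.

## 2. Results

### 2.1 The effective noise

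We consider three models for the baseline.

- **(U)** Unrestricted: $n>p$, and $\bar\beta$ and $\Sigma$ are arbitrary.
- **(G)** Gaussian: $p$ is arbitrary, $\Sigma=I$, and $\bar\beta\sim N(0,R^2I/p)$ independently of $(X,\xi)$.
- **(N)** Norm-bounded: $p$ is arbitrary, $\Sigma=I$, and $|\bar\beta|\le R$.

Under (U) put $\lambda=0$ and $M=I-X(X^\top X)^{-1}X^\top$. Otherwise put $\lambda=p\sigma^2/R^2$ and $M=(I+XX^\top/\lambda)^{-1}$. Then $r=MY$ is the least-squares or ridge residual of one fit to all the data.

Let $m\in(0,n)$ be the positive root of
$$m^2+(p-n+\lambda)m-\lambda n=0,\tag{1}$$
and set
$$\eta=m/n,\qquad \tau^2=\sigma^2/\eta .$$
Under (U), $\tau^2=\sigma^2n/(n-p)$. Otherwise (1) is the Tse–Hanly equation [17], which also governs the risk of ridge regression [8]. It gives $\tau^2\approx\sigma^2+R^2$ when $p\gg n$, and $\tau^2\approx\sigma R$ when $p=n$ and $R\gg\sigma$.

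### 2.2 Equivalence

The *regression experiment* observes $(X,r)$, whose law we call $P_B$. Under (G) this is the same as observing $(X,Y)$.

Under (U), $P_B$ does not depend on $\bar\beta$, and passing to $(X,r)$ costs nothing in worst-case risk for bounded losses. Indeed, give $\bar\beta$ the prior $N(0,aI)$. Given $X$, the least-squares estimator is independent of $r$, and its dependence on $B$ vanishes in total variation as $a\to\infty$.

The *Gaussian experiment* observes independent vectors
$$Z_t\sim N_p(\Sigma b_t,\ \tau^2\Sigma),\qquad t=1,\dots,n .$$
In both experiments $\sigma,\Sigma,R$ are known. Two experiments are within Le Cam distance $\varepsilon$ if each can be randomised to reproduce the other to within total variation $\varepsilon$, uniformly in $B$.

Define the energy, amplitude and quadratic variation of a path by
$$\mathcal E(B)=\tau^{-2}\sum_t|b_t|_\Sigma^2,\qquad \omega=\max_t|b_t|_\Sigma,\qquad \mathcal V(B)=\sigma^{-2}\max_{t_0<\dots<t_l}\sum_{i=1}^l|b_{t_i}-b_{t_{i-1}}|_\Sigma^2 .$$
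Let $\Theta(E,V)=\{B:\mathcal E(B)\le E,\ \mathcal V(B)\le V\}$. Since $\mathcal E\le m\omega^2/\sigma^2\le m\mathcal V$, assuming $E\le mV$ is no restriction. A single change at $z$ has $\mathcal E=z(n-z)\kappa^2/(n\tau^2)$ and $\mathcal V=\kappa^2/\sigma^2$.

The equivalence is realised by one random reflection. Put $u=r/|r|$ and draw $u'$ uniformly from the unit sphere, independently of the data. For a partition of $\{1,\dots,n\}$ into blocks $I$, define
$$H=I_n-2\frac{(u-u')(u-u')^\top}{|u-u'|^2},\qquad T_I=(HX)^\top\frac{r_I}{|r_I|}.$$
Under (U), computing $T=(T_I)$ requires neither $\sigma$ nor $\Sigma$.

**Theorem 1.** *Assume (U) or (G), and let $1\le E\le mV$.*

*(a) Over $\Theta(E,V)$, the Le Cam distance between the regression and Gaussian experiments is at most $C(EV)^{1/6}$.*

*(b) If $B=0$, the $T_I$ are exactly i.i.d. $N(0,\Sigma)$. Now let the blocks be intervals with lengths in $[\ell,2\ell)$, where $\ell=\lceil E^{1/3}V^{-2/3}/\eta\rceil$. Then for every $B\in\Theta(E,V)$, the law of $T$ is within total variation $C(EV)^{1/6}$ of the law of $\big(\tau^{-1}|I|^{-1/2}\sum_{t\in I}Z_t\big)_I$.*

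*(c) The condition $EV\to0$ cannot be weakened in general: for every $a>0$ there is a sequence of problems with $EV=a$ along which the distance does not tend to zero.*

There is no assumption on sparsity, on the number of changes or on their spacing. Smooth drifts are covered too.

**Corollary 2.** *Assume (U) or (G), with $\Sigma=I$. Test $B=0$ against a single $k$-sparse change at an unknown $z\in[\Delta,n-\Delta]$ with $\mathcal E(B)\ge\rho^2$. Suppose $k\log(np)=o(\sqrt{\eta\Delta})$. Then the minimax sums of error probabilities in the two experiments differ by $o(1)$, uniformly in $\rho$.*

*Suppose also that $p\to\infty$, $k=\lfloor p^\alpha\rfloor$ with $0<\alpha<1/2$, $\log n=p^{o(1)}$, and $\rho^2=2ak\log p$. Then the minimax sum tends to $0$ if $a>\varrho(\alpha)$ and to $1$ if $a<\varrho(\alpha)$, where*
$$\varrho(\alpha)=\begin{cases}(1-\sqrt\alpha)^2,&\alpha<1/4,\\ 1/2-\alpha,&\alpha\ge1/4.\end{cases}$$

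In the regime of [10, 11] we have $\eta\Delta\asymp p$, so every $\alpha<1/2$ is covered.

### 2.3 Localisation

The next result allows jumps of constant size, which lie outside the range of Theorem 1. Assume $\Sigma_{ii}\le1$. Put
$$\Lambda=\log(np),\qquad S=X^\top X,\qquad S_M=X^\top MX,\qquad \hat m=\operatorname{tr}M,$$
$$G_t=\frac n{\hat m}x_tr_t,\qquad \hat\Sigma=\frac{n}{(n+2)(n-1)}\Big(S+\frac{1-2/n}{\hat m}S_M\Big).$$
Let $\bar G_I$ be the average of $G_t$ over $I$. The procedure takes a number $\psi\ge\sigma+\omega$ and uses the thresholds $\zeta_h=C_1\psi\sqrt{\Lambda/(\eta h)}$. It does not use $\Sigma$, $\nu$ or the sparsity.

**Scan.** For integers $h\ge\Lambda/\eta$ and $h\le t\le n-h$, call the interval $(t-h,t+h)$ *significant* if
$$|\bar G_{(t,t+h]}-\bar G_{(t-h,t]}|_\infty>2\zeta_h.$$
Examine the significant intervals in order of increasing length, and keep each one that is disjoint from those already kept. Let $\tilde z_1<\dots<\tilde z_{\hat\nu}$ be their centres, and $\tilde\Delta_j$ the corresponding spacings.

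**Refine.** For each $j$, let $w$ be the largest power of two not exceeding $\tilde\Delta_j/5$, and let $s$ be the multiple of $w$ nearest to $\tilde z_j$. Let $g^-$ and $g^+$ be the averages of $G_t$ over $(s-3w,s-2w]$ and $(s+2w,s+3w]$, and put $\hat c=(g^++g^-)/2$. Compute
$$\hat\delta\in\arg\min\{|v|_1:\ |\hat\Sigma v-(g^+-g^-)|_\infty\le2\zeta_w\},$$
with $\hat\delta=0$ if this is infeasible. Output
$$\hat z_j\in\operatorname*{arg\,min}_{|t-s|\le2w}\ \sum_{i=s-2w+1}^t\hat\delta^\top(G_i-\hat c).$$

The scan applies the covariance scan of [6] to residuals, with a selection rule in the spirit of [3, 15]. The direction $\hat\delta$ is a Dantzig selector [5]; direct $\ell_1$ estimation of the jump is also used in [6, 7].

Define the effective sparsity $k_j=|\delta_j|_1^2/\kappa_j^2$. It satisfies $1\le k_j\le|\delta_j|_0/\lambda_{\min}(\Sigma)$.

**Theorem 3.** *There are absolute constants $C_0,C_1$ for which the following holds under (U), (G) or (N). Suppose $m\ge C_0\Lambda$ and*
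$$\varepsilon_j^2:=\frac{\psi^2k_j\Lambda}{\eta\,\Delta_j\kappa_j^2}\le\frac1{C_0}\qquad\text{for every }j.\tag{2}$$

*(a) There is an event $\Omega$ on which $\hat\nu=\nu$, with $\mathbb P(\Omega^c)\le(np)^{-1}+64m^{-2}$; the last term is absent under (U). For every $j$ and $x>0$,*
$$\mathbb P\Big(\Omega\cap\Big\{|\hat z_j-z_j|\ge x\,\frac{\psi^2}{\eta\kappa_j^2}\Big\}\Big)\le Ce^{-cx}.$$

*(b) Under (U), suppose also that $\omega/\sigma\to0$, $\psi=O(\sigma)$ and $\varepsilon_j\to0$. Then, with $\mathbb W$ a two-sided standard Brownian motion,*
$$\frac{\kappa_j^2}{\tau^2}(\hat z_j-z_j)\ \Rightarrow\ \operatorname*{arg\,min}_{x\in\mathbb R}\{\mathbb W(x)+|x|/2\}.$$

**Proposition 4.** *Let $m\ge C$. Suppose there is one change, with known jump of size $\kappa$, located at either $z$ or $z+2h$. Under (U) or (G), every estimator has worst-case probability at least $\frac14e^{-2h\kappa^2/\tau^2}$ of an error of $h$ or more. Under (N) the bound is $\frac14e^{-32h\kappa^2/\tau^2}-\frac1{16}$.*

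When $\psi\asymp\sigma$ we have $\psi^2/\eta\asymp\tau^2$, so Theorem 3(a) gives the minimax rate. Condition (2) is then also optimal up to a constant in the setting of Corollary 2, if $\log n\lesssim\log p$.

**Scope.** The proofs use Gaussianity through rotation invariance, so they do not cover the dependent and non-Gaussian data of [6]. Optimality of Theorem 3 is claimed only for $\omega\lesssim\sigma$. This holds under the assumptions of [11].

## 3. Tools

Write $\mu_t=x_t^\top b_t$ and $r^0=M(X\bar\beta+\xi)$, so that $r=r^0+M\mu$. Note that $0\preceq M\preceq I$. Under (U) and (G), $r^0\mid X\sim N(0,\sigma^2M)$. From now on $m$ exceeds a large absolute constant.

**Lemma 5.** $\mathbb E(\hat m-m)^2\le16$ *and* $\mathbb E\operatorname{tr}S_M\le p\,\mathbb E\hat m$.

*Proof.* Under (U), $\hat m=m$ and $S_M=0$. For $\lambda>0$ we use the loop-equation method of random matrix theory. Put $h_1=\operatorname{tr}(M-M^2)$ and $h_2=\operatorname{tr}(M^2-M^3)$. Differentiating $M$ and using $MXX^\top=\lambda(I-M)$ gives
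$$\operatorname{tr}S_M=\lambda(n-\hat m),\qquad \operatorname{div}(MX)=p\hat m-\hat m(n-\hat m)-h_1,\qquad\langle\nabla\hat m,MX\rangle=-2h_2 .$$
Gaussian integration by parts gives $\mathbb E\operatorname{tr}S_M=\mathbb E\operatorname{div}(MX)\le p\,\mathbb E\hat m$.

Let $m_-\le0$ be the other root of (1). Integration by parts for the vector field $f(\hat m)MX$ gives
$$\mathbb E[f(\hat m)(\hat m-m)(\hat m-m_-)]=\mathbb E[f(\hat m)h_1]+2\mathbb E[f'(\hat m)h_2].$$
Take $f(x)=1-m/x$, which is allowed because $1/\hat m\le1+|X|^2/\lambda$. The left side is at least $\mathbb E(\hat m-m)^2$. Since $h_1\le\hat m$ and $h_2\le\min(\hat m,\hat m^2)$,
$$f(\hat m)h_1\le|\hat m-m|,\qquad f'(\hat m)h_2\le\frac{m}{\max(\hat m,1)}\le1+|\hat m-m|.$$
So $x=\|\hat m-m\|_2$ satisfies $x^2\le3x+2$, and $x\le4$. ∎

Define the $S$-measurable event
$$\mathcal G=\{m/2\le\hat m\le2m\}\cap\{|Xb_t|^2\le2n|b_t|_\Sigma^2\text{ for all }t\}.$$
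Then $\mathbb P(\mathcal G^c)\le64m^{-2}+ne^{-cn}\le Cm^{-2}$. On $\mathcal G$, $S/(2n)\preceq\hat\Sigma\preceq2S/n$.

**Rotations.** The law of $(X,r^0)$ is invariant under left multiplication by orthogonal matrices. We may therefore write $(X,r^0)=O(X',r')$, with $O$ Haar on $SO(n)$ and independent of $(X',r')$. Let $\mathbb E_*$ and $\|\cdot\|_{q,*}$ refer to integration over $O$ alone. The quantities $S$, $S_M$, $\hat m$, $|r^0|$ and $X^\top r^0$ do not depend on $O$.

For antisymmetric $K$, let $\partial_K$ be the derivative along $O\mapsto e^{\theta K}O$ at $\theta=0$. Then $\mathbb E_*\partial_KF=0$ for smooth $F$, and
$$\partial_KX=KX,\qquad\partial_KM=KM-MK,\qquad\partial_Kr=Kr+M(\partial_K\mu-K\mu).\tag{3}$$
Put $|\nabla F|=\sup_{|K|\le1}|\partial_KF|$. The logarithmic Sobolev inequality on $SO(n)$ [13, Chapter 5] and the moment estimate of Aida and Stroock [1] give, for Lipschitz $F$ and $q\ge2$,
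$$\|F-\mathbb E_*F\|_{q,*}\le C\sqrt{q/n}\;\big\||\nabla F|\big\|_{q,*}.\tag{4}$$

**Lemma 6.**

*(a) $\mathbb E_*[x_t(M\mu)_t]=(\hat m/n)\hat\Sigma b_t$.*

*(b) $\mathbb E\,\mu^\top M\mu\le(1+C/m)\sigma^2\mathcal E(B)$.*

*(c) If $a$ is column $i$ of $X$, then $\mathbb E_*|Ma_I|^2\le|I|(\hat m/n)\hat\Sigma_{ii}+2|I|^2(S_M)_{ii}/n^2$.*

*Proof.* By symmetry, $\mathbb E_*[M_{st}x_sx_t^\top]$ equals one matrix $A$ when $s=t$ and another matrix $A'$ when $s\ne t$. The fourth moments of a uniform unit vector give the first identity below, and summing over $s,t$ gives the second:
$$A=\frac{\hat mS+2S_M}{n(n+2)},\qquad nA+n(n-1)A'=S_M .$$
Hence $A-A'=(\hat m/n)\hat\Sigma$. Since $\sum_tb_t=0$, this proves (a).

For (b), combine (a) with $(\hat m/n)\hat\Sigma\preceq(\hat m+1)S/n^2$, Lemma 5 and Cauchy–Schwarz. For (c), use
$$\mathbb E_*a_I^\top Ma_I=|I|(A-A')_{ii}+|I|^2A'_{ii},\qquad A'\preceq \frac{S_M}{n(n-1)}.\qquad∎$$

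Applying (b) to $B-B'$ shows that, under (U) or (G),
$$\mathrm{KL}(P_B,P_{B'})=\frac1{2\sigma^2}\mathbb E(\mu-\mu')^\top M(\mu-\mu')\le\mathcal E(B-B').\tag{5}$$

**Lemma 7.** *On $\mathcal G$ the following hold.*

*(a) $|\partial_K\mu|\le\sqrt{2n}\,\omega|K|$ and $\||\mu|\|_{q,*}\le C\sqrt{n+q}\,\omega$.*

*(b) If $v=Ov'$ with $v'$ not depending on $O$, then $\|\langle v,\mu\rangle\|_{4,*}\le C|v|\omega$.*

*(c) $\mathbb E_*(M\mu)_s^2\le C\eta\omega^2$ for every $s$.*

*Proof.* (a) The entry $(\partial_K\mu)_t$ is the inner product of row $t$ of $K$ with $Xb_t$. This gives the first bound. The second follows from (4) and $\mathbb E_*|\mu|^2\le2n\omega^2$.

(b) The mean is $n^{-1}\sum_t\langle v,Xb_t\rangle=0$. The gradient is at most $|v|(|\mu|+\sqrt{2n}\,\omega)$. Apply (4).

(c) Write $(M\mu)_s=M_{ss}\mu_s+\langle v,\mu\rangle$, where $v$ is $Me_s$ with entry $s$ set to zero. First,
$$\mathbb E_*M_{ss}^2\mu_s^2\le b_s^\top Ab_s\le C\eta\omega^2.$$
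Next, $v$ rotates with the subgroup $SO(n-1)$ that fixes $e_s$. Over that subgroup, $\langle v,\mu\rangle$ has mean $-\langle v,Xb_s\rangle/(n-1)$. By the argument for (b), its variance is at most $C|v|^2\omega^2$. Finally $\mathbb E_*|v|^2\le\mathbb E_*M_{ss}\le2\eta$. ∎

## 4. Proof of Theorem 1

Rescale so that $\sigma=1$ and $\Sigma=I$. Under (U), whitening leaves $M$ unchanged and acts linearly on $T$.

### Step 1: the null law

Let $B=0$. Multiplying $(X,r,u')$ by a fixed orthogonal matrix preserves its law, and multiplies $(HX,u)$ by the same matrix. Let $O$ be an independent Haar matrix on $O(n)$. Since $u=Hu'$,
$$(HX,u)\overset d=O(HX,u)=OH(X,u')\overset d=(X,u').$$
The last step holds because $OH$ is Haar and independent of $(X,u')$.

So $HX$ is a standard Gaussian matrix independent of $u$. The vectors $r_I/|r_I|$ are orthonormal and are functions of $u$. Hence the $T_I$ are i.i.d. $N(0,I)$.

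### Step 2: reduction to a first moment

Put $\varepsilon=(EV)^{1/3}$, which we may assume is small. Put $L=E^{1/3}V^{-2/3}$ and $L_I=\eta|I|$. The assumption $1\le E\le mV$ gives
$$E/L=\varepsilon^2,\qquad LV=\varepsilon,\qquad\varepsilon^{-2}\le L\le m,\qquad L\le L_I\le4L .$$

Let $\bar B$ be the blockwise average of $B$. Then
$$\mathcal E(B-\bar B)\le\sum_IL_I\max_{s,t\in I}|b_s-b_t|^2\le4LV.$$
By (5) and Pinsker's inequality, replacing $B$ by $\bar B$ changes the regression law by at most $C\sqrt\varepsilon$ in total variation. The same holds for the Gaussian law. Averaging increases neither energy nor amplitude. So assume that $b_t=b^I$ on each block, with
$$\mathcal E:=\sum_IL_I|b^I|^2\le E,\qquad\omega^2\le V\le1 .$$

Include $u'$ among the observations, and define
$$d\tilde P_B=\exp\Big(\sum_I\sqrt{L_I}\langle b^I,T_I\rangle-\mathcal E/2\Big)\,dP_0 .$$
By Step 1 this is a probability measure. In the family $(\tilde P_B)$ the statistic $T$ is sufficient, and it has exactly the law of the normalised block sums of $Z$. Those sums are sufficient in the Gaussian experiment. So (a) and (b) follow once we show $\mathrm{TV}(P_B,\tilde P_B)\le C\sqrt\varepsilon$.

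From now on expectations are under $P_B$. Let
$$D=\log\frac{dP_B}{d\tilde P_B}=\mu^\top r-\tfrac12\mu^\top M\mu-\sum_I\sqrt{L_I}\langle b^I,T_I\rangle+\tfrac12\mathcal E .$$
We have $\mathbb Ee^{-D}=1$ and $D-1+e^{-D}\ge\frac12(1-e^{-D})_+^2$. Therefore
$$\mathrm{TV}(P_B,\tilde P_B)=\mathbb E(1-e^{-D})_+\le\mathbb P(\mathcal G^c)+\big(2\mathbb E[1_{\mathcal G}D]+2\mathbb P(\mathcal G^c)\big)^{1/2}.$$
Since $\mathbb E[\mu^\top r\mid X]=\mu^\top M\mu$, Lemma 6(b) reduces the problem to proving
$$\sum_I\sqrt{L_I}\;\mathbb E\big[1_{\mathcal G}\langle b^I,T_I\rangle\big]\ge\mathcal E-C\varepsilon .\tag{6}$$

### Step 3: moment bounds

Write $\mathbb E_S$ and $\|\cdot\|_{q,S}$ for moments given $S$. Put $h_I=\operatorname{tr}(\Pi_IM)$. Then $\mathbb E_*h_I=|I|\hat m/n$, and $|\nabla h_I|\le2\sqrt n$ by (3). So (4) and Lemma 5 give
$$\mathbb E|h_I-L_I|\le C,\qquad\|h_I\|_{4,S}\le CL_I\quad\text{on }\mathcal G.\tag{7}$$

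We also claim that, on $\mathcal G$,
$$\big\|1/|r_I|\big\|_{8,S}\le CL_I^{-1/2},\qquad\big\|1/|r|\big\|_{8,S}\le Cm^{-1/2}.\tag{8}$$
By Anderson's inequality, applied given $X$, it suffices to prove this with $r^0$ in place of $r$. Given $S$, the Laplace transform of $|r^0|^2$ is
$$\det(I+2\theta M)^{-1/2}\le(1+2\theta)^{-\hat m/2}.$$
So its negative moments are at most those of $\chi^2_{\hat m}$. The ratio $|r^0_I|^2/|r^0|^2$ is independent of $(S,|r^0|)$ and has the $\mathrm{Beta}(|I|/2,(n-|I|)/2)$ law. Its fourth negative moment is at most $C(n/|I|)^4$. This proves (8).

### Step 4: an exact identity

Fix a block and put
$$a=Xb^I,\qquad g=r_I/|r_I|,\qquad J=(\Pi_I-gg^\top)/|r_I|.$$
Thus $J$ is the Jacobian of $r\mapsto g$. It satisfies $Jr=0$ and $\operatorname{tr}J=(|I|-1)/|r_I|$.

The matrix $\mathbb E[H\mid u]$ commutes with orthogonal maps fixing $u$, annihilates $u$, and has trace $n-2$. So it equals $\gamma(I_n-uu^\top)$ with $\gamma=(n-2)/(n-1)$. Hence
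$$\mathbb E[\langle b^I,T_I\rangle\mid X,r]=\gamma\Big(\langle a,g\rangle-\langle a,r\rangle\frac{|r_I|}{|r|^2}\Big).\tag{9}$$

For $s\in I$ and $t\ne s$, take $K=e_se_t^\top-e_te_s^\top$. Then $\partial_Ka_t=-a_s$, and (3) gives
$$\partial_Kr=e_sr_t-e_tr_s+M(e_sx_t^\top+e_tx_s^\top)(b^I-b_t).$$
Sum the identities $\mathbb E_S\,\partial_K(a_tg_s)=0$ over all such $s$ and $t$. To justify them on $\mathcal G$, replace $|r_I|$ by $(|r_I|^2+\theta)^{1/2}$ and let $\theta\downarrow0$, using (8). Writing $w^s_t=a_t\,x_s^\top(b^I-b_t)$, we get
$$(n-1)\mathbb E_S\langle a,g\rangle=\mathbb E_S\Big[\frac{|I|-1}{|r_I|}\langle a,r\rangle+\operatorname{tr}(JM)\big(|a|^2-\langle a,\mu\rangle\big)+\sum_{s\in I}e_s^\top JMw^s\Big].$$
Combine this with (9), and put $c_I=\sqrt{(|I|-1)/(n-1)}$. The result is
$$\mathbb E_S\langle b^I,T_I\rangle=\gamma\,\mathbb E_S\Big[\frac{\operatorname{tr}(JM)|a|^2}{n-1}+Q_I+Q_I'\Big],\tag{10}$$
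where
$$Q_I=\frac1{n-1}\Big(\sum_{s\in I}e_s^\top JMw^s-\operatorname{tr}(JM)\langle a,\mu\rangle\Big),$$
$$Q_I'=\underbrace{\langle a,r\rangle\Big(\frac{c_I}{|r_I||r|}+\frac1{|r|^2}\Big)}_{F_I}\;\underbrace{\big(c_I|r|-|r_I|\big)}_{F_I'} .$$

### Step 5: the main term

Put $d_I=|(M\mu)_I|^2$. We have $\operatorname{tr}(JM)\ge(h_I-1)_+/|r_I|$ and $\mathbb E[|r_I|^2\mid X]=h_I+d_I$. By Jensen's inequality,
$$\sqrt{L_I}\,\mathbb E[\operatorname{tr}(JM)\mid X]\ge\frac{\sqrt{L_I}\,(h_I-1)_+}{\sqrt{h_I+d_I}}\ge L_I-2\big(|h_I-L_I|+1+d_I\big).$$
The last inequality is trivial if $h_I<L_I/2$. Otherwise it follows from
$$\frac{h-1}{\sqrt{h+d}}\ge\sqrt h-\frac{1+d}{\sqrt h},\qquad\sqrt{L_Ih}\ge L_I-|h-L_I|.$$

On $\mathcal G$, $|Xb^I|^2/n\le2|b^I|^2$. By Cauchy–Schwarz, $\mathbb E[1_{\mathcal G}|Xb^I|^2/n]\ge(1-C/m)|b^I|^2$. Also $\sum_I|b^I|^2\le E/L$, and $\sum_I\mathbb Ed_I\le2E$ by Lemma 6(b). Together with (7), these give
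$$\sum_I\sqrt{L_I}\;\mathbb E\Big[1_{\mathcal G}\frac{\operatorname{tr}(JM)|a|^2}n\Big]\ge\mathcal E-C\Big(\frac EL+EV\Big).$$
The remaining factor in (10) is $\gamma n/(n-1)=1-(n-1)^{-2}$, which costs at most a further $E/L$.

### Step 6: the remainders

We have $\operatorname{tr}(JM)\le h_I/|r_I|$ and $|JM|\le\sqrt{h_I}/|r_I|$. So, on $\mathcal G$, (7) and (8) give
$$\|\operatorname{tr}(JM)\|_{2,S}\le C\sqrt{L_I},\qquad\big\||JM|\big\|_{2,S}\le C.$$
Lemma 7(b) gives $\|\langle a,\mu\rangle\|_{2,S}\le C\sqrt n\,|b^I|\omega$ on $\mathcal G$. Independence of the rows gives $\mathbb E\sum_{s\in I}|w^s|^2\le4n|I||b^I|^2\omega^2$. By Cauchy–Schwarz,
$$\sum_I\sqrt{L_I}\,\mathbb E[1_{\mathcal G}|Q_I|]\le C\omega\sum_I\sqrt{L_I}\,|b^I|\sqrt{|I|/n}\le C\sqrt{EV}.$$

For $Q_I'$, write $\langle a,r\rangle=\langle a,r^0\rangle+\langle Ma,\mu\rangle$. Given $X$, the first term is centred Gaussian with variance $v_I=(b^I)^\top S_Mb^I$. Lemma 7(b) applies to the second term, and $|Ma|^2\le v_I$. So $\|\langle a,r\rangle\|_{4,S}\le C\sqrt{v_I}$ on $\mathcal G$.

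Since $c_I^2\le L_I/m$, (8) now gives $\mathbb E_SF_I^2\le Cv_I/m^2$ on $\mathcal G$. Isotropy and Lemma 5 give $\mathbb Ev_I\le2m|b^I|^2$. Hence
$$\sum_IL_I\,\mathbb E[1_{\mathcal G}F_I^2]\le CE/m .$$

Next,
$$|F_I'|\le\big|c_I|r^0|-|r_I^0|\big|+c_I|M\mu|+|(M\mu)_I|.$$
If $U$ is the Beta variable of Step 3, then $\mathbb E(c_I-\sqrt U)^2\le\mathbb E(c_I^2-U)^2/c_I^2\le C/n$. So the first term has second moment at most $Cm/n$. There are at most $n/L$ blocks, and $\sum_Ic_I^2\le1$. Therefore
$$\sum_I\mathbb EF_I'^2\le C(m/L+E).$$
By Cauchy–Schwarz and $E\le mV$,
$$\sum_I\sqrt{L_I}\,\mathbb E[1_{\mathcal G}|Q_I'|]\le C\sqrt{E/L+EV}\le C\varepsilon .$$
This proves (6), and with it parts (a) and (b).

### Step 7: sharpness

Take (U) with $n=5m$, $p=4m$ and $m$ even, and let $m\to\infty$. Fix $\theta>0$ and put $E=\theta\sqrt{2m}$ and $V=4E/m$, so that $EV=8\theta^2$. Test $B=0$ against a change at $n/2$ with energy $E$ and arbitrary direction.

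In the Gaussian experiment, invariance shows that the $\chi^2_p$ test is minimax. Its sum of error probabilities tends to $2\Phi(-\theta/4)$.

In the regression experiment, $|r|^2$ is, given $X$, noncentral $\chi^2_m$ with parameter $|M\mu|^2$. By Lemma 6(a), $\mathbb E_*|M\mu|^2=E(1+o_P(1))$. By (3), (4) and Lemma 7(a), $|M\mu|$ has variance $O(\omega^2)$ under $\mathbb E_*$ on $\mathcal G$. So $|M\mu|^2=E(1+o_P(1))$. Thresholding $|r|^2$ at $m+E/2$ therefore achieves the smaller limit $2\Phi(-\theta/2)$. ∎

## 5. Proof of Theorem 3

**Lemma 8.** *Suppose $m\ge C_0\Lambda$ and $\psi\ge\sigma+\omega$, and put $g_0=X^\top r^0/\hat m$. There is an event $\Omega\subset\mathcal G$, with the probability stated in Theorem 3, on which the following hold. For every interval $I$ with $\eta|I|\ge\Lambda$, writing $\bar b_I$ for the average of $b_t$ over $I$,*
$$|\bar G_I-g_0-\hat\Sigma\bar b_I|_\infty\le\zeta_{|I|},\qquad|r_I|^2\le C\eta|I|\psi^2.\tag{11}$$
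*For every interval $I$ with $|I|\ge C\Lambda$ and every $v\in\mathbb R^p$,*
$$\Big|\frac{|X_Iv|^2}{|I|}-|v|_\Sigma^2\Big|\le\frac12|v|_\Sigma^2+\frac{C\Lambda}{|I|}|v|_1^2.\tag{12}$$

*Proof.* **A rotation-invariant event.** Intersect $\mathcal G$ with the event
$$\max_iS_{ii}\le2n,\qquad\max_i(S_M)_{ii}\le Cm,\qquad|r^0|^2\le C\sigma^2m .$$
This removes probability at most $(np)^{-2}$. The first bound is a $\chi^2$ tail bound. The other two use the fact that a standard Gaussian quadratic form with matrix $0\preceq A\preceq I$ exceeds $2\operatorname{tr}A+3x$ with probability at most $e^{-x}$.

- Under (U), $S_M=0$. Otherwise, deleting column $i$ of $X$ replaces $M$ by a larger matrix that is independent of that column and has trace at most $\hat m+1$.
- Under (U) and (G) the bound on $r^0$ is immediate. Under (N) the same bound holds for $M\xi$. The matrix $X^\top M^2X$ is orthogonally invariant, with norm at most $\lambda$ and trace at most $\lambda\hat m$. Since $\lambda R^2=p\sigma^2$, concentration on the sphere gives $|MX\bar\beta|\le\sigma(\sqrt{\hat m}+C\sqrt\Lambda)$.

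**Proof of (11).** Work on this event. Let $a$ be a column of $X$, and put $L=\eta|I|$ and $q=6\Lambda\le6L$. By Lemmas 6(c) and 7(c),
$$\mathbb E_*|a_I|^2\le2|I|,\qquad\mathbb E_*|Ma_I|^2\le CL,\qquad\mathbb E_*|r_I|^2\le C\psi^2L .$$
By (3), the gradients of $|a_I|$ and $|Ma_I|$ are at most $C\sqrt n$. The gradient of $|r_I|$ is at most $|r^0|+2|\mu|+\sqrt{2n}\,\omega$. So (4) and Lemma 7(a) give
$$\big\||a_I|\big\|_{2q,*}\le C\sqrt{|I|},\qquad\big\||Ma_I|\big\|_{2q,*}\le C\sqrt L,\qquad\big\||r_I|\big\|_{2q,*}\le C\psi\sqrt L .$$
The last bound includes $\||r|\|_{2q,*}\le C\psi\sqrt m$.

Now let $F=\langle a_I,r\rangle$. By (3),
$$|\nabla F|\le\sqrt{2n}\,|r_I|+|a_I||r|+|Ma_I|\big(\sqrt{2n}\,\omega+|\mu|\big).$$
Each term has $L^q$ norm at most $C\psi\sqrt{nL}$. Thus $\|F-\mathbb E_*F\|_{q,*}\le C\psi\sqrt{\Lambda L}$. The mean is given by Lemma 6(a) and $\mathbb E_*x_tr^0_t=X^\top r^0/n$. Markov's inequality and a union bound over at most $n^2p$ pairs $(I,a)$ prove (11). This fixes $C_1$.

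**Proof of (12).** Let $d=\lfloor c|I|/\Lambda\rfloor\ge2$. The Gaussian singular-value bound, with a union bound over intervals and supports, shows that both matrices
$$A=\tfrac12\Sigma\pm\big(X_I^\top X_I/|I|-\Sigma\big)$$
are nonnegative on $d$-sparse vectors, outside an event of probability $(np)^{-2}$. In particular $A_{ii}\le1$.

We extend this by Maurey's argument, as in [14]. Let $\tilde v$ be the average of $d$ independent vectors, each equal to $|v|_1\operatorname{sign}(v_i)e_i$ with probability $|v_i|/|v|_1$. Then
$$0\le\mathbb E\tilde v^\top A\tilde v\le(1-1/d)v^\top Av+|v|_1^2/d,$$
which gives (12). ∎

### The scan

Work on $\Omega$. Since $\kappa_j\le2\psi$, the definition of $\varepsilon_j$ gives, for $h\ge\Delta_j/200$,
$$\zeta_h|\delta_j|_1\le C\varepsilon_j\kappa_j^2,\qquad\frac{\Lambda|\delta_j|_1^2}h\le C\varepsilon_j^2\kappa_j^2,\qquad\eta h\ge\frac{c\Lambda}{\varepsilon_j^2}.\tag{13}$$
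For large $C_0$, (12) then gives $\delta_j^\top\hat\Sigma\delta_j\ge\kappa_j^2/5$. With $h_j=\lfloor\Delta_j/100\rfloor$, it follows that
$$|\hat\Sigma\delta_j|_\infty\ge\frac{\kappa_j^2}{5|\delta_j|_1}>4\zeta_{h_j}.$$
By (11), the interval $(z_j-h_j,z_j+h_j)$ is significant, and every significant interval contains a change.

This interval is either kept or meets a kept interval that is no longer. So some kept interval has half-length at most $h_j$ and lies in $(z_j-3h_j,z_j+3h_j)$. The change it contains can only be $z_j$. Kept intervals are disjoint and each contains a change, so there are no others. Thus
$$\hat\nu=\nu,\qquad|\tilde z_j-z_j|\le\Delta_j/100,\qquad0.98\le\tilde\Delta_j/\Delta_j\le1.02 .$$

### The refinement

Fix $j$ and drop it from the notation. On $\Omega$, $w$ is a power of two in $[\Delta/11,\Delta/4]$, and $s$ is a multiple of $w$ with $|s-z|\le w$. There are at most six such pairs. By a union bound, it suffices to treat each as deterministic.

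Put $W^-=(s-2w,z]$ and $W^+=(z,s+2w]$. Both have length between $w$ and $3w$, and $z$ is the only change inside $(s-3w,s+3w)$.

On $\Omega$, $\delta$ is feasible in the definition of $\hat\delta$. So $|\hat\delta|_1\le|\delta|_1$ and $|\hat\Sigma(\hat\delta-\delta)|_\infty\le4\zeta_w$. Therefore
$$(\hat\delta-\delta)^\top\hat\Sigma(\hat\delta-\delta)\le8\zeta_w|\delta|_1\le C\varepsilon\kappa^2.$$
Combining this with (11)–(13) gives
$$\pm\hat\delta^\top(\bar G_{W^\pm}-\hat c)=\tfrac12\delta^\top\hat\Sigma\delta+O(\varepsilon\kappa^2)\ge\kappa^2/12,\tag{14}$$
$$\frac{|X_{W^\pm}(\hat\delta-\delta)|^2}{|W^\pm|}\le C\varepsilon\kappa^2,\qquad\frac{|X_{W^\pm}\hat\delta|^2}{|W^\pm|}\le C\kappa^2,\qquad\frac{|r_{W^\pm}|^2}{|W^\pm|}\le C\eta\psi^2.\tag{15}$$

The following conditioning replaces sample splitting. Let $\mathcal H$ be generated by $\bar\beta$, the rows of $(X,Y)$ outside $W^-\cup W^+$, and the Gram matrices of $(X,Y)$ on $W^-$ and on $W^+$. The global regression fit, $\hat m$, $\hat\delta$, $\hat c$ and every quantity in (14)–(15) are $\mathcal H$-measurable. Given $\mathcal H$, the data on $W^-$ and on $W^+$ are independently and uniformly rotated. The same is then true of the corresponding blocks of $(X,r)$.

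Let $N=|W^+|$. For an $\mathcal H$-measurable $v$, put
$$F_v(h)=\sum_{t=z+1}^{z+h}v^\top(G_t-\bar G_{W^+}),$$
and let $\rho_v$ be the cosine of the angle between $X_{W^+}v$ and $r_{W^+}$. Polarisation gives
$$F_v(h)=\frac n{\hat m}\frac{|X_{W^+}v||r_{W^+}|}N\sum_{t=1}^h\Big\{\frac{1+\rho_v}2(Nf_t^2-1)-\frac{1-\rho_v}2(Nf_t'^2-1)\Big\},\tag{16}$$
where, given $\mathcal H$, $(f,f')$ is a uniform orthonormal pair in $\mathbb R^N$.

Write $f$ as a normalised Gaussian vector. Then $h^{-1}\sum_{t\le h}Nf_t^2=\bar\chi_h/\bar\chi_N$, where $\bar\chi_h$ is the average of the first $h$ squared Gaussians. These averages form a reverse martingale. Doob's inequality and the Chernoff bound give, for $0<x\le1$,
$$\mathbb P\Big(\max_{h_0\le h\le N}\Big|\frac1h\sum_{t\le h}(Nf_t^2-1)\Big|\ge x\Bigm|\mathcal H\Big)\le2e^{-ch_0x^2}.\tag{17}$$
The same bound holds for $f'$.

Between $z$ and $z+h$ the criterion increases by
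$$F_{\hat\delta}(h)+h\,\hat\delta^\top(\bar G_{W^+}-\hat c).$$
Consider the $\mathcal H$-measurable event on which $\hat m\ge m/2$ and (14)–(15) hold. It contains $\Omega$. On this event, $\hat z\ge z+h_0$ forces $F_{\hat\delta}(h)\le-h\kappa^2/12$ for some $h\ge h_0$. Also, the prefactor in (16) is at most $C\kappa\psi/\sqrt\eta$.

Apply (17) with $x=c\sqrt\eta\,\kappa/\psi\le1$. The conditional probability that $\hat z\ge z+h_0$ is then at most $4\exp(-ch_0\eta\kappa^2/\psi^2)$. The left side is symmetric. This proves (a).

### The limit law

Under the assumptions of (b), we have $\hat m=m$, $g_0=0$ and $\eta N\to\infty$. The scale $h_*=\tau^2/\kappa^2$ satisfies $h_*\to\infty$ and $h_*/N\to0$. In probability,
$$\frac{\delta^\top\hat\Sigma\delta}{\kappa^2}\to1,\qquad\frac{|X_{W^+}\delta|^2}{N\kappa^2}\to1,\qquad\frac{|r_{W^+}|^2}{N\eta\sigma^2}\to1 .$$
The first two are laws of large numbers. For the third, $|r^0_{W^+}|^2/\sigma^2$ is the product of independent $\chi^2_m$ and $\mathrm{Beta}(N/2,(n-N)/2)$ variables, and $(M\mu)_{W^+}$ is negligible by Lemma 7(c).

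By (11) and (13), $|\delta^\top\bar G_{W^+}|\le C\kappa\omega$ on $\Omega$. So $\rho_\delta=O_P(\omega/\sigma)\to0$.

Construct $(f,f')$ by Gram–Schmidt from two standard Gaussian vectors. Replacing $(\sqrt Nf,\sqrt Nf')$ by those vectors changes the sum in (16) by $O_P(h_*/\sqrt N)=o_P(\sqrt{h_*})$, uniformly for $h=O(h_*)$. Donsker's theorem now gives
$$\tau^{-2}F_\delta(\lfloor xh_*\rfloor)\Rightarrow\mathbb W(x)$$
locally uniformly. By (15) and (16), $\tau^{-2}F_{\hat\delta-\delta}(\lfloor xh_*\rfloor)\to0$. By (14), the rescaled drift tends to $x/2$. The two sides are conditionally independent, so the rescaled criterion converges to $\mathbb W(x)+|x|/2$.

It remains to account for the data-dependent choice of $(s,w)$. By (11), for each of the six pairs the rescaled increment equals
$$\tau^{-2}\Big(\sum_{t=z+1}^{z+h}\delta^\top(G_t-\hat\Sigma b_t)+\frac{h\kappa^2}2\Big)+o_P(1),$$
uniformly for $h=O(h_*)$, and similarly on the left. The leading term does not depend on the pair, so the selected criterion has the same limit. Part (a) gives tightness of $(\hat z-z)/h_*$, and the argmin continuous mapping theorem proves (b). ∎

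## 6. Remaining proofs

**Proof of Proposition 4.** The two centred paths satisfy $\mathcal E(B-B')\le2h\kappa^2/\tau^2$. Under (U) or (G), apply (5) and the Bretagnolle–Huber inequality.

Under (N), use the Gaussian prior with $R/4$ in place of $R$. By Markov's inequality it puts mass at most $1/16$ outside the ball. It replaces $\lambda$ by $16\lambda$, and hence $M$ by a matrix at most $16M$. The divergence therefore grows by a factor of at most $16$. ∎

**Proof of Corollary 2.** Put $E=C'k\Lambda$ with $C'$ large, and $V=2E/(\eta\Delta)$. Alternatives of energy at most $E$ lie in $\Theta(E,V)$, and $EV\to0$. So Theorem 1 applies to them.

For the other alternatives, run the scan with $\psi=\sigma$ and reject if some interval is significant. By Lemma 8 this test has vanishing size. Under an alternative, apply Lemma 8 with $\psi=\sigma+\kappa$. At $t=z$ and $h=\min(z,n-z)$, the scan statistic exceeds its threshold by at least
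$$\frac\kappa{5\sqrt k}-4C_1(\sigma+\kappa)\sqrt{\frac\Lambda{\eta h}} .$$
This is positive, because $\eta h\kappa^2/\sigma^2\ge C'k\Lambda$ and $k\Lambda=o(\eta h)$. The analogous scan works in the Gaussian experiment. So alternatives of energy above $E$ affect either minimax risk by $o(1)$, which proves the first claim.

It remains to find the boundary in the Gaussian experiment, where the argument is standard. For known $z$, the CUSUM vector is sufficient. It has law $N(\theta,I_p)$, with $\theta$ $k$-sparse and $|\theta|^2=\mathcal E(B)$.

*Lower bound.* Ingster [12] (see also [9]) showed that the null is asymptotically indistinguishable from the mixture in which each $\theta_i$ independently equals $\sqrt{2a'\log p}$ with probability at most $p^{\alpha-1}$, and is zero otherwise, provided $a'<\varrho(\alpha)$. Take $a'\in(a,\varrho(\alpha))$ and probability $(1-\epsilon)k/p$, with $\epsilon$ small. This prior lies in the alternative with probability tending to one.

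*Upper bound.* Choose $\varrho(\alpha)<a''<a'<\min(a,1)$. Use $O(\log n)$ locations $t$, finely spaced in $\log\{t/(n-t)\}$. At one of them the CUSUM mean satisfies $|\theta|^2\ge2a'k\log p$.

If $|\theta|_\infty\ge3\sqrt{\log p}$, thresholding the largest absolute entry at $2\sqrt{\log p}$ succeeds. Otherwise a fixed fraction of the $k$ coordinates satisfy $\theta_i^2\ge2a''\log p$. In that case, count the entries exceeding $\sqrt{2q\log p}$ in absolute value, where $q=\min(4a'',1)$. The null mean of the count is $p^{1-q+o(1)}$, and the alternative raises it by at least
$$p^{\alpha-(\sqrt q-\sqrt{a''})^2+o(1)}.$$
This exponent exceeds $(1-q)/2$ because $a''>\varrho(\alpha)$. The variance of the count is at most its mean. So Chebyshev's inequality gives polynomially small error probabilities, which survive the union bound over locations. ∎
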